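\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[mathcal]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{hdim}
\DeclareMathOperator{\hspec}{hspec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\mf}[1]{\mathfrak{#1}}

\title[Hausdorff spectra of Chevalley groups and linear groups]{The
  Hausdorff spectra of Chevalley groups over $\F_q[[t]]$ and of linear
  pro-$p$ groups}
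\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  We determine the Hausdorff spectrum of $\SL_d(\F_q[[t]])$ for all
  $d \ge 3$ and all~$q$.  More generally, let $\bG$ be a simply
  connected, absolutely almost simple group over~$\F_q$.  Apart from
  some types in characteristics $2$ and~$3$, the Hausdorff spectrum of
  $\bG(\F_q[[t]])$ is
  \[
  \bigcup\nolimits_{\mathbf{P}} \, \big[ \dim \mathbf{P}^{(\infty)} /
  \dim \bG, \; \dim \mathbf{P} / \dim \bG \big],
  \]
  where $\mathbf{P}$ runs through the parabolic $\F_q$-subgroups and
  $\mathbf{P}^{(\infty)}$ is the last term of the derived series
  of~$\mathbf{P}$.  The first congruence subgroup has the same
  spectrum for each of the five standard filtration series.  We also
  prove, for each of these series, that a finitely generated pro-$p$
  group which is linear over a local field is $p$-adic analytic if and
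  only if its Hausdorff spectrum is finite.  This answers a question
  of Barnea and Shalev for such groups.
\end{abstract}

\maketitle


\section{Introduction}

Hausdorff dimension makes it possible to compare the sizes of closed
subgroups of infinite index in a profinite group.  Let $G$ be an
infinite profinite group with a \emph{filtration series}
$\cS \colon G = S_0 \ge S_1 \ge \ldots$, that is, a descending chain of
open normal subgroups with trivial intersection.  By work of
Abercrombie~\cite{Ab94} and of Barnea and Shalev~\cite{BaSh97}, the
Hausdorff dimension of a closed subgroup $H$ in the metric defined by
$\cS$ is
\[
\hdim_G^{\cS}(H) = \varliminf_{i \to \infty}
\frac{\log \lvert HS_i : S_i \rvert}{\log \lvert G : S_i \rvert}.
\]
The set of these numbers is the \emph{Hausdorff spectrum}
$\hspec^{\cS}(G) \subseteq [0,1]$.  A finitely generated pro-$p$ group
carries five standard filtration series: the lower
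$p$-series~$\mathcal{L}$, the dimension subgroup series~$\mathcal{D}$,
the $p$-power series~$\mathcal{P}$, the iterated $p$-power
series~$\mathcal{P}^*$ and the Frattini series~$\mathcal{F}$.  Their
definitions are given in Section~\ref{sec:prelim}.

Many of the spectra computed so far are either finite or full.  For
$p$-adic analytic groups they are finite, for all five
series~\cite{BaSh97,KlThZR19,HeKlTh24}.  For non-abelian free pro-$p$
groups they equal $[0,1]$ for four of the
series~\cite{GaGaKl20,HeKlTh25}.  De las Heras and
Klopsch~\cite{HeKl22}, building on~\cite{KlTh19}, found a group in
which the normal subgroups alone realise all of $[0,1]$.

Two problems that go back to~\cite{BaSh97} concern what happens between
these extremes.  The first is to find the spectra of the groups
$\SL_d(\F_p[[t]])$, which are the main examples of that paper, and of
their analogues of other Lie types.  For $p>2$ and the congruence
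filtration, Barnea and Shalev showed that $\SL_2(\F_p[[t]])$ has
spectrum $[0,2/3] \cup \{1\}$.  For general $d$ they proved that the
spectrum contains $[0,(d^2+d-2)/(2d^2-2)]$ and that the largest
dimension of a non-open subgroup is $1 - 1/(d+1)$.  The range in
between, which fills almost all of $[1/2,1]$ for large~$d$, was not
determined.  Gonz\'alez-S\'anchez and Zozaya~\cite{GoZo21} later
showed that the spectrum of a compact $\F_p[[t]]$-analytic group
contains an interval and that, for classical Chevalley groups, $1$ is
an isolated point.

The second problem is \cite[Prob.~1]{BaSh97}, in the form
of~\cite[Prob.~1.4(3)]{KlThZR19}: must a finitely generated pro-$p$
group with finite spectrum be $p$-adic analytic?  Klopsch,
Thillaisundaram and Zugadi-Reizabal~\cite[Thm.~1.7]{KlThZR19} gave a
positive answer for soluble groups and the series $\mathcal{P}$,
$\mathcal{F}$ and~$\mathcal{D}$.  They left the case of $\mathcal{L}$
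open.

We solve the first problem for all Lie types, up to exceptions in
characteristics $2$ and~$3$, and the second for all groups that are
linear over a local field.

The set-up for the first result is as follows.  Let $q$ be a power of a
prime~$p$, and let $\bG$ be a simply connected, absolutely almost simple
algebraic group over~$\F_q$.  We assume that
\begin{equation} \label{equ:hyp}
  \begin{aligned}
    p \ge 3 & \quad \text{if $\bG$ has type $A_1$, $B_n$, $C_n$ or
      $F_4$,} \\
    p \ge 5 & \quad \text{if $\bG$ has type $G_2$ or is not split over
      $\F_q$.}
  \end{aligned}
\end{equation}
Thus no condition is imposed on split groups of type $A_n$ ($n \ge 2$),
$D_n$ or~$E_n$.  The groups
\[
G_n = \ker \big( \bG(\F_q[[t]]) \to \bG(\F_q[[t]]/(t^n)) \big), \qquad
n \in \N,
\]
form the \emph{congruence filtration} of the pro-$p$ group~$G_1$.

Fix a Borel subgroup of $\bG$ and a maximal torus in it, both defined
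over~$\F_q$.  Let $\Psi$ be the root system, $\Psi^+$ the set of
positive roots and $\Delta$ the set of simple roots.  The Frobenius map
permutes~$\Delta$, and we call $J \subseteq \Delta$ \emph{rational} if
it is invariant.  For split groups every subset is rational.  Let
$\Psi_J^+$ be the set of positive roots in the span of~$J$, and let
$J^\perp$ be the set of simple roots orthogonal to all elements of~$J$.
We put
\[
b(J) = \lvert \Delta \rvert + \lvert \Psi^+ \rvert + \lvert \Psi_J^+
\rvert \qquad \text{and} \qquad
a(J) = b(J) - \lvert \Delta \smallsetminus J \rvert - \lvert
\Psi^+_{J^\perp} \rvert.
\]
Here $b(J)$ is the dimension of the standard parabolic
subgroup~$\mathbf{P}_J$.  We will see that $a(J)$ is the dimension of
the last term of its derived series.  Finally, let
\[
\Omega(\bG) = \bigcup_{J \subseteq \Delta \text{ rational}}
[a(J),b(J)].
\]

\begin{theorem} \label{thm:main}
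  Suppose that \eqref{equ:hyp} holds.  Let $\cS$ be the congruence
  filtration of $G_1$ or any of its five standard filtration series.
  Then
  \[
  \hspec^{\cS}(G_1) = \frac{1}{\dim \bG} \, \Omega(\bG).
  \]
\end{theorem}

Since $G_1$ is open in $\bG(\F_q[[t]])$, this set is also the spectrum
of $\bG(\F_q[[t]])$ for the congruence filtration.  It is a finite union
of closed intervals with rational endpoints, and it does not depend
on~$q$.  For the special linear groups it has the following
description.

\begin{corollary} \label{cor:SL}
  Let $d \ge 2$, with $q$ odd if $d=2$.  For a partition
  $\lambda = (\lambda_1,\ldots,\lambda_r)$ of $d$ that has exactly $s$
  parts equal to~$1$, put
  \[
  b_\lambda = \tfrac{1}{2} \big( d^2 + \lambda_1^2 + \ldots +
  \lambda_r^2 \big) - 1 \qquad \text{and} \qquad
  a_\lambda = b_\lambda - (r-1) - \tbinom{s}{2}.
  \]
  Then the Hausdorff spectrum of $\SL_d(\F_q[[t]])$ for the congruence
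  filtration is
  \[
  \bigcup_\lambda \Big[ \frac{a_\lambda}{d^2-1},
  \frac{b_\lambda}{d^2-1} \Big].
  \]
  It has at least $\sqrt{d}$ connected components.
\end{corollary}

Here are some examples, all of them split.
\[
\begin{array}{c|l}
  \bG & \Omega(\bG) \\ \hline
  \SL_3 & [0,6] \cup \{8\} \\
  \SL_4 & [0,12] \cup \{15\} \\
  \SL_5 & [0,18] \cup [19,20] \cup \{24\} \\
  \SL_6 & [0,27] \cup [29,30] \cup \{35\} \\
  G_2 & [0,9] \cup \{14\} \\
  F_4 & [0,32] \cup [36,37] \cup \{52\} \\
  E_6 & [0,54] \cup [56,57] \cup [61,62] \cup \{78\} \\
  E_7 & [0,86] \cup [87,91] \cup [99,100] \cup [105,106] \cup \{133\} \\
  E_8 & [0,151] \cup [155,158] \cup [161,165] \cup [169,170] \cup
        [190,191] \cup \{248\}
\end{array}
\]
The cases excluded by \eqref{equ:hyp} are not settled here.  Some
restriction on $p$ is necessary; see Remark~\ref{rem:G2}.

The second result holds for every prime.  Local fields are understood
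to be non-archimedean.

\begin{theorem} \label{thm:linear}
  Let $G$ be an infinite finitely generated pro-$p$ group.  Suppose
  that $G$ has a soluble closed normal subgroup $R$ such that $G/R$ is
  isomorphic to a closed subgroup of $\GL_d(F)$ for a local field~$F$.
  For each of the five standard filtration series~$\cS$ the following
  are equivalent:
  \begin{enumerate}
  \item $G$ is $p$-adic analytic;
  \item $\hspec^{\cS}(G)$ is finite;
  \item $\hspec^{\cS}(G)$ contains no interval of positive length.
  \end{enumerate}
\end{theorem}

The case $R=1$ answers the question of Barnea and Shalev for linear
groups over local fields.  The case $R=G$ recovers the theorem
of~\cite{KlThZR19} on soluble groups and settles the question about
$\mathcal{L}$ raised there.

As in~\cite{BaSh97}, the proof of Theorem~\ref{thm:main} begins by
passing from a subgroup to a graded subring of a loop algebra.  The
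maximal graded subalgebras of loop algebras were studied by Barnea,
Shalev and Zelmanov~\cite{BaShZe98}, but we need to control all graded
subrings, and we do so without classifying them.  In
Section~\ref{sec:graded} we trap the density of any graded subring
between two invariants of a pair of finite-dimensional Lie algebras.
In Section~\ref{sec:borel} we degenerate this pair by means of Borel's
fixed point theorem, after which the invariants can be estimated from
the root system.  This use of the fixed point theorem is familiar from
other extremal problems for subspaces of Lie algebras; compare
\cite{DrKrKu06}.  The proof of Theorem~\ref{thm:linear} relies on
Pink's description of compact linear groups~\cite{Pi98}.

\smallskip

\noindent
\textit{Notation.}  Subgroups of profinite groups are closed, and
generation is meant topologically.  We write $\log$ for $\log_p$.
Iterated Lie brackets are left-normed.  The lower central series of a
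finite-dimensional Lie algebra $\mf{a}$ is denoted by
$\gamma_j(\mf{a})$, and its last term by $\gamma_\infty(\mf{a})$.  The
notation attached to $\bG$, and the assumption~\eqref{equ:hyp}, are in
force only in Sections~\ref{sec:borel} and~\ref{sec:spectra}.
Section~\ref{sec:linear} depends only on Section~\ref{sec:prelim}.


\section{Preliminaries} \label{sec:prelim}

The five standard series of a finitely generated pro-$p$ group $G$ are
\begin{align*}
  \mathcal{L} & \colon \; P_1(G) = G, \quad
                P_{i+1}(G) = P_i(G)^p \, [P_i(G),G], \\
  \mathcal{D} & \colon \; D_i(G) = \prod\nolimits_{jp^h \ge i}
                \gamma_j(G)^{p^h}, \\
  \mathcal{P} & \colon \; \pi_i(G) = G^{p^i}, \\
  \mathcal{P}^* & \colon \; \pi_0^*(G) = G, \quad
                  \pi^*_{i+1}(G) = \pi_i^*(G)^p, \\
  \mathcal{F} & \colon \; \Phi_0(G) = G, \quad
                \Phi_{i+1}(G) = \Phi(\Phi_i(G)),
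\end{align*}
where $\Phi(H) = H^p[H,H]$.  For $\mathcal{D}$ we have used Lazard's
formula~\cite[Thm.~11.2]{DDMS99}.  In each case the $i$th term $S_i$
satisfies
\begin{equation} \label{equ:sandwich}
  G^{p^{e_i}} \le S_i \le P_{e_i+1}(G),
\end{equation}
with $e_i = i-1$ for~$\mathcal{L}$, with $e_i = \lceil \log i \rceil$
for~$\mathcal{D}$, and with $e_i = i$ for the other three series.  For
$\mathcal{D}$, note that $\gamma_j(G)^{p^h} \le P_{j+h}(G)$ and that
$jp^h \ge i$ implies $p^{j-1+h} \ge i$.

Now let $G$ be any infinite pro-$p$ group with a filtration
series~$\cS$.  For $H \le G$ we write
\[
\ell_i(H) = \log \lvert HS_i : S_i \rvert \qquad \text{and} \qquad
r_i(H) = \ell_i(H)/\ell_i(G),
\]
ignoring the finitely many $i$ with $S_i = G$.  The following lemma is
a relative version of \cite[Thm.~5.4]{KlThZR19}; see
also~\cite{GaGaKl20}.  We include a short proof, which does not require
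any of the dimensions to be a proper limit.

\begin{lemma} \label{lem:interval}
  Let $N \le K \le G$ and $\eta \in [0,1]$.  Suppose that
  $\hdim_G^{\cS}(\langle N,X \rangle) \le \eta$ for all finite subsets
  $X \subseteq K$.  Then $\hspec^{\cS}(G)$ contains every $\theta$ with
  $\eta < \theta < \hdim_G^{\cS}(K)$.
\end{lemma}

\begin{proof}
  Choose $i_0$ such that $r_i(K) \ge \theta$ for $i \ge i_0$.  Consider
  the subgroups $H$ with $N \le H \le K$ and $r_i(H) \ge \theta$ for
  all $i \ge i_0$.  By compactness, the intersection of a chain of
  subgroups has the same image in the finite group $G/S_i$ as some
  member of the chain.  Hence Zorn's lemma provides a minimal
  such~$H$.  Clearly $\hdim_G^{\cS}(H) \ge \theta$.

  Assume that this inequality is strict.  Then there is $i_1 \ge i_0$
  such that $r_i(H) - 1/\ell_i(G) \ge \theta$ for $i \ge i_1$.  Choose
  a finite set $X \subseteq H$ with
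  $\langle X \rangle S_{i_1} = HS_{i_1}$.  As $\eta < \theta$, the
  subgroup $\langle N,X \rangle$ is proper in~$H$, so it lies in a
  subgroup $M$ of index $p$ in~$H$.  We have $r_i(M) = r_i(H)$ for
  $i \le i_1$ and $r_i(M) \ge r_i(H) - 1/\ell_i(G)$ for all~$i$.  Thus
  $M$ contradicts the minimality of~$H$.
\end{proof}

\begin{corollary} \label{cor:abelian}
  Let $N \trianglelefteq K \le G$ with $K/N$ abelian, and let
  $p^{\varepsilon_i}$ be the exponent of $KS_i/NS_i$.  If
  $\varepsilon_i = o(\ell_i(G))$, then
  \[
  [\hdim_G^{\cS}(N), \hdim_G^{\cS}(K)] \subseteq \hspec^{\cS}(G).
  \]
\end{corollary}

\begin{proof}
  For finite $X \subseteq K$ we have
  $\ell_i(\langle N,X \rangle) \le \ell_i(N) + \lvert X \rvert
  \varepsilon_i$.  Hence Lemma~\ref{lem:interval} applies with
  $\eta = \hdim_G^{\cS}(N)$.
\end{proof}


\section{Graded subrings of loop algebras} \label{sec:graded}

In this section $\mf{L}$ is an arbitrary finite-dimensional Lie algebra
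over~$\F_q$, where $q = p^f$.  For an additive subgroup
$\mf{x} \subseteq \mf{L}$ we put $\dim \mf{x} = \log_q \lvert \mf{x}
\rvert$, and we denote its $\F_q$-span by $\tilde{\mf{x}}$.

\begin{proposition} \label{pro:graded}
  Let $\mf{h}_n$, $n \in \N$, be additive subgroups of $\mf{L}$ such
  that $[\mf{h}_m,\mf{h}_n] \subseteq \mf{h}_{m+n}$ for all $m,n$.
  Then there are an $\F_q$-subalgebra $\mf{m} \subseteq \mf{L}$ and an
  $\F_q$-ideal $\mf{i}$ of $\mf{m}$ such that
  \begin{enumerate}
  \item $\gamma_\infty(\mf{i}) \subseteq \mf{h}_n$ for all sufficiently
    large~$n$;
  \item $\dim \mf{h}_n + \dim \mf{h}_{n+1} \le \dim \mf{m} + \dim
    \mf{i}$ for all~$n$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Choose $\omega \ne 0$ with $\F_q = \F_p[\omega]$.  The sum
  $\mf{a} = \sum_n \mf{h}_n$ is a Lie algebra over~$\F_p$, and it has
  the ideals
  \begin{align*}
    \mf{c} & = \{ x \mid x \in \mf{h}_n \text{ for all sufficiently
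             large } n \}, \\
    \mf{v} & = \sum\nolimits_n (\mf{h}_n \cap \mf{h}_{n+1}), \\
    \mf{d} & = \mf{a} \cap \omega^{-1} \mf{a}.
  \end{align*}
  We show that $\mf{m} = \tilde{\mf{a}}$ and
  $\mf{i} = \tilde{\mf{v}} \cap \tilde{\mf{d}}$ have the required
  properties.

  (1) Let $v \in \mf{h}_n \cap \mf{h}_{n+1}$.  Since $\mf{a}$ is
  finite, some power $\epsilon = (\ad v)^r$ with $r \ge 1$ is an
  idempotent operator on~$\mf{a}$.  For every $m$, it maps $\mf{h}_m$
  into $\mf{h}_{m+rn} \cap \mf{h}_{m+rn+1}$.  As $\epsilon$ equals each
  of its powers, it maps $\mf{h}_m$ into $\mf{h}_{m+s}$ for every $s$
  in the additive semigroup generated by $rn$ and $rn+1$.  This
  semigroup contains all large integers, so
  $\epsilon(\mf{a}) \subseteq \mf{c}$.  Therefore $\ad v$ is nilpotent
  on $\mf{a}/\mf{c}$.

  The set $\bigcup_n (\mf{h}_n \cap \mf{h}_{n+1})$ is closed under
  brackets and spans $\mf{v}$ over~$\F_p$.  By Jacobson's form of
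  Engel's theorem~\cite[Ch.~II, \S 2]{Ja62}, a set of nilpotent
  operators on a finite-dimensional space that is closed under
  commutators generates a nilpotent associative algebra.  Hence there
  is $c \in \N$ with
  \[
  [\mf{a},\mf{v},\overset{c}{\ldots},\mf{v}] \subseteq \mf{c}.
  \]
  Next, for $x_1,\ldots,x_f \in \mf{d}$ and $0 \le j < f$ we have
  \[
  \omega^j [x_1,\ldots,x_f] = [\omega x_1, \ldots, \omega x_j, x_{j+1},
  \ldots, x_f] \in \mf{a}.
  \]
  Thus the $\F_q$-space $\gamma_f(\tilde{\mf{d}})$ lies in~$\mf{a}$.
  Moving all scalars into the first entry of a bracket, we obtain
  \[
  \gamma_{f+c}(\mf{i}) \subseteq
  [\gamma_f(\tilde{\mf{d}}),\tilde{\mf{v}},\overset{c}{\ldots},
  \tilde{\mf{v}}] =
  [\gamma_f(\tilde{\mf{d}}),\mf{v},\overset{c}{\ldots},\mf{v}]
  \subseteq \mf{c}.
  \]
  As $\mf{c}$ is finite, it lies in $\mf{h}_n$ for all large~$n$.

  (2) We apply the identity
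  $\dim \mf{x} + \dim \mf{y} = \dim (\mf{x}+\mf{y}) + \dim (\mf{x} \cap
  \mf{y})$ to the pairs $(\mf{h}_n,\mf{h}_{n+1})$,
  $(\mf{a},\omega^{-1}\mf{a})$, $(\mf{v},\omega^{-1}\mf{v})$ and
  $(\tilde{\mf{d}},\tilde{\mf{v}})$.  Since
  $\mf{v} \cap \omega^{-1}\mf{v} \subseteq \mf{v} \cap \mf{d} \subseteq
  \mf{i}$, this gives
  \begin{align*}
    \dim \mf{h}_n + \dim \mf{h}_{n+1} & \le \dim \mf{a} + \dim \mf{v},
    & 2 \dim \mf{a} & \le \dim \mf{m} + \dim \tilde{\mf{d}}, \\
    2 \dim \mf{v} & \le \dim \tilde{\mf{v}} + \dim \mf{i},
    & \dim \tilde{\mf{d}} + \dim \tilde{\mf{v}} & \le \dim \mf{m} +
      \dim \mf{i}.
  \end{align*}
  Adding the last three inequalities yields
  $\dim \mf{a} + \dim \mf{v} \le \dim \mf{m} + \dim \mf{i}$, and the
  first one finishes the proof.
\end{proof}


\section{Subalgebras normalised by a Borel subgroup} \label{sec:borel}

We return to the group $\bG$ of the introduction and
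assume~\eqref{equ:hyp}.  Let $k$ be an algebraic closure of~$\F_q$, and
let $\mf{g}$ be the Lie algebra of $\bG$ over~$k$.  We identify
$\F_q$-subspaces of $\mf{g}(\F_q)$ with their $k$-spans.  Our goal is
Proposition~\ref{pro:pairs}, which locates the two bounds supplied by
Proposition~\ref{pro:graded}.

Write $\mathbf{B} = \mathbf{T}\mathbf{U}$ for the fixed Borel subgroup,
where $\mathbf{T}$ is the torus and $\mathbf{U}$ the unipotent radical,
and write $\mf{t}$, $\mf{u}$ for the Lie algebras of $\mathbf{T}$,
$\mathbf{U}$.  We put
\[
\mathbf{B}_0 = \mathbf{B} \quad \text{if $\bG$ is split,} \qquad
\mathbf{B}_0 = \mathbf{U} \quad \text{otherwise.}
\]
Since $\bG$ is simply connected, $\mf{g}$ has a Chevalley basis
consisting of root vectors $e_\beta$, $\beta \in \Psi$, and the elements
$h_\alpha = [e_\alpha,e_{-\alpha}]$, $\alpha \in \Delta$.  We use two
standard facts.
\begin{enumerate}
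\item[(R1)] If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then
  $[e_\alpha,e_\beta]$ is a non-zero multiple of $e_{\alpha+\beta}$.
  Indeed, by~\eqref{equ:hyp}, the structure constants in question are
  not divisible by~$p$.
\item[(R2)] If a simple root $\alpha$ occurs in the positive
  root~$\beta$, then there is a sequence of roots from $\alpha$ to
  $\beta$ in which each step adds a simple root.
\end{enumerate}

For $J \subseteq \Delta$, let $\mf{l}_J$ be the subalgebra generated by
the $e_{\pm \alpha}$ with $\alpha \in J$.  By (R1) and (R2), it has a
basis consisting of the $h_\alpha$ with $\alpha \in J$ and the
$e_{\pm\beta}$ with $\beta \in \Psi_J^+$.  The parabolic subalgebra
$\mf{p}_J = \mf{t} + \mf{l}_J + \mf{u}$ has dimension~$b(J)$, and
$\mf{p}_J^-$ denotes its opposite.  An element of $J$ is
\emph{isolated} in $J$ if none of its neighbours in the Dynkin diagram
belongs to~$J$.  Note that for $p=2$ the group $\bG$ is split and simply
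laced, of rank at least~$2$.

\begin{lemma} \label{lem:socle}
  Let $J \subseteq I \subseteq \Delta$ and
  $x \in \mf{p}_I \smallsetminus \mf{p}_J$.  Then some product of
  operators $\ad e_\gamma$ with $\gamma \in I$, possibly the empty one,
  maps $x$ to an element
  \[
  \sum\nolimits_{\alpha \in I \smallsetminus J} c_\alpha e_{-\alpha} +
  y, \qquad \text{where $y \in \mf{p}_J$ and some $c_\alpha \ne 0$.}
  \]
  The same holds with all roots replaced by their negatives and with
  $\mf{p}_I^-$, $\mf{p}_J^-$ in place of $\mf{p}_I$, $\mf{p}_J$.
\end{lemma}

\begin{proof}
  The operators act on $\mf{p}_I/\mf{p}_J$, and all sufficiently long
  products of them vanish.  Hence some product maps the image of $x$ to
  a non-zero vector in their joint kernel.  This kernel is
  $\mathbf{T}$-invariant, so it is spanned by images of root vectors
  $e_{-\beta}$ with $\beta \in \Psi_I^+ \smallsetminus \Psi_J^+$.  Let
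  $\beta$ be such a root, and choose $\alpha \in I \smallsetminus J$
  occurring in~$\beta$.  If $\beta \ne \alpha$, then (R2) gives
  $\gamma \in I$ such that $\beta - \gamma$ is a root in which $\alpha$
  occurs.  By (R1) we would have
  $[e_\gamma,e_{-\beta}] \notin \mf{p}_J$.  Thus $\beta = \alpha$.  The
  last assertion follows by symmetry.
\end{proof}

\begin{lemma} \label{lem:type}
  For every $\mathbf{B}_0$-invariant subalgebra
  $\mf{a} \subseteq \mf{g}$ there is a unique set
  $J = J(\mf{a}) \subseteq \Delta$ such that
  \[
  \mf{l}_J + \mf{u} \subseteq \mf{a} + \mf{u} \subseteq \mf{p}_J.
  \]
  If $\mf{a}$ is defined over~$\F_q$, then $J(\mf{a})$ is rational.
\end{lemma}

\begin{proof}
  As $[\mf{u},\mf{a}] \subseteq \mf{a}$, the space
  $\mf{a}^+ = \mf{a} + \mf{u}$ is a subalgebra.  The first inclusion
  holds for $J = \{ \alpha \in \Delta \mid e_{-\alpha} \in \mf{a}^+ \}$.
  Assume that the second one fails.  We apply Lemma~\ref{lem:socle}
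  with $I = \Delta$ and subtract an element of $\mf{l}_J + \mf{u}$.
  This produces
  \[
  x = \sum\nolimits_{\beta \in \Delta \smallsetminus J} c_\beta
  e_{-\beta} + y \in \mf{a}^+, \qquad y \in \mf{t},
  \]
  with $c_\alpha \ne 0$ for some $\alpha \in \Delta \smallsetminus J$.
  We derive the contradiction $e_{-\alpha} \in \mf{a}^+$.

  If $\bG$ is split, this follows from the $\mathbf{T}$-invariance
  of~$\mf{a}^+$.  Otherwise $\Psi$ is simply laced and $p \ge 5$.  From
  $[e_\alpha,x] \equiv c_\alpha h_\alpha$ modulo $\mf{u}$ we get
  $h_\alpha \in \mf{a}^+$.  The operator $\ad h_\alpha$ has eigenvalue
  $-2$ on $e_{-\alpha}$, and eigenvalue $0$ or $1$ on each of the other
  summands of~$x$.  Since $-2 \notin \{0,1\}$ in~$k$, we obtain
  $e_{-\alpha} \in \mf{a}^+$ again.

  The two inclusions imply $\mf{p}_J = \mf{a} + \mf{t} + \mf{u}$, which
  gives both uniqueness and rationality.
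\end{proof}

\begin{lemma} \label{lem:perfect}
  Let $J \subseteq \Delta$.  If $p=2$, suppose that $J$ has no isolated
  elements.  Then $\mf{l}_J + \mf{u}$ contains a perfect subalgebra of
  dimension~$a(J)$.
\end{lemma}

\begin{proof}
  Put $\hat{J} = J \cup J^\perp$, so that $\Psi^+_{\hat J}$ is the
  disjoint union of $\Psi_J^+$ and $\Psi_{J^\perp}^+$.  Let $\mf{r}$ be
  the span of the $e_\beta$ with
  $\beta \in \Psi^+ \smallsetminus \Psi^+_{\hat J}$.  Then
  $\mf{n} = \mf{l}_J \oplus \mf{r}$ is an ideal of $\mf{p}_{\hat J}$ of
  dimension
  \[
  \big( \lvert J \rvert + 2 \lvert \Psi_J^+ \rvert \big) + \big( \lvert
  \Psi^+ \rvert - \lvert \Psi_J^+ \rvert - \lvert \Psi_{J^\perp}^+
  \rvert \big) = a(J).
  \]
  We show that the ideal $[\mf{n},\mf{n}]$ of $\mf{p}_{\hat J}$
  equals~$\mf{n}$.

  Let $\alpha \in J$.  For odd $p$ we use
  $[h_\alpha,e_{\pm\alpha}] = \pm 2 e_{\pm\alpha}$, and for $p=2$ we
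  use $[h_\gamma,e_{\pm\alpha}] = e_{\pm\alpha}$, where $\gamma \in J$
  is a neighbour of~$\alpha$.  In both cases
  $e_{\pm\alpha} \in [\mf{n},\mf{n}]$, and so
  $\mf{l}_J \subseteq [\mf{n},\mf{n}]$.  Every
  $\delta \in \Delta \smallsetminus \hat{J}$ has a neighbour
  $\alpha \in J$.  By (R1), the vector $e_\delta$ is a multiple of
  $[e_{-\alpha},e_{\alpha+\delta}] \in [\mf{n},\mf{n}]$.  Every root in
  $\Psi^+ \smallsetminus \Psi^+_{\hat J}$ involves such a~$\delta$, so
  (R1) and (R2) give $\mf{r} \subseteq [\mf{n},\mf{n}]$.
\end{proof}

\begin{proposition} \label{pro:pairs}
  Let $\mf{m}$ be a subalgebra of $\mf{g}$ and $\mf{i}$ an ideal
  of~$\mf{m}$, both defined over~$\F_q$.  Then
  \[
  \big[ \dim \gamma_\infty(\mf{i}), \; \tfrac{1}{2} (\dim \mf{m} + \dim
  \mf{i}) \big] \subseteq \Omega(\bG).
  \]
\end{proposition}

\begin{proof}
  \emph{Step 1: degeneration.}  Let $Y$ be the set of pairs
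  $(\mf{m}',\mf{i}')$, where $\mf{m}'$ is a subalgebra of $\mf{g}$ and
  $\mf{i}'$ is an ideal of~$\mf{m}'$, such that
  \[
  \dim \mf{m}' = \dim \mf{m}, \qquad \dim \mf{i}' = \dim \mf{i}, \qquad
  \dim \gamma_\infty(\mf{i}') \le \dim \gamma_\infty(\mf{i}).
  \]
  For $c = \dim \mf{g} + 1$, the space $\gamma_\infty(\mf{i}')$ is the
  image of the iterated bracket $(\mf{i}')^{\otimes c} \to \mf{g}$.  So
  the last condition is an upper bound for the rank of a map of vector
  bundles.  Hence $Y$ is closed in a product of two Grassmannians.  It
  is defined over~$\F_q$, it is $\bG$-invariant, and it has an
  $\F_q$-point.

  The connected soluble group $\mathbf{B}_0$ is split over~$\F_q$,
  because connected unipotent groups over perfect fields are split.
  Borel's fixed point theorem~\cite[Prop.~15.2]{Bo91} states that a
  split connected soluble group, acting on a complete variety with a
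  rational point, fixes a rational point.  Replacing $(\mf{m},\mf{i})$
  by such a point of $Y$ can only enlarge the interval in question.
  Thus we may assume that $\mf{m}$ and $\mf{i}$ are
  $\mathbf{B}_0$-invariant.

  Lemma~\ref{lem:type} provides rational sets
  $J = J(\mf{i}) \subseteq I = J(\mf{m})$.  For odd $p$ we put
  $J_- = J_+ = J$.  For $p=2$ we put
  \[
  J_- = \{ \alpha \in J \mid \alpha \text{ is not isolated in } J \},
  \qquad
  J_+ = J \cup \{ \alpha \in I \mid \alpha \text{ is isolated in } I \}.
  \]

  \emph{Step 2: the lower endpoint.}  By Lemma~\ref{lem:perfect}, the
  algebra $\mf{i} + \mf{u}$ contains a perfect subalgebra $\mf{n}$ of
  dimension~$a(J_-)$.  Now $\mf{i}$ is an ideal of $\mf{i} + \mf{u}$
  with nilpotent quotient.  Hence $\mf{n}$ lies in~$\mf{i}$, and
  therefore in $\gamma_\infty(\mf{i})$.  This shows that
  \begin{equation} \label{equ:lower}
    a(J_-) \le \dim \gamma_\infty(\mf{i}).
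  \end{equation}

  \emph{Step 3: the upper endpoint.}  Let $\mf{w}$ be the span of the
  $e_\beta$ with $\beta \in \Psi_I^+ \smallsetminus \Psi_{J_+}^+$.  We
  claim that $\mf{i} \cap \mf{w} = 0$.  Assume otherwise.  The algebra
  $\mf{i}$ is normalised by $\mf{m} + \mf{u}$, which
  contains~$\mf{l}_I$.  So the last assertion of Lemma~\ref{lem:socle}
  yields an element
  \[
  x = \sum\nolimits_{\beta \in I \smallsetminus J_+} c_\beta e_\beta +
  y \in \mf{i}, \qquad y \in \mf{p}_{J_+}^-,
  \]
  with $c_\alpha \ne 0$ for some $\alpha \in I \smallsetminus J_+$.

  If $p$ is odd, consider
  \[
  (\ad e_{-\alpha})^2 x = -2 c_\alpha e_{-\alpha} + (\ad e_{-\alpha})^2
  y \in \mf{i}.
  \]
  The second summand involves only roots in which $\alpha$ has
  coefficient at most~$-2$.  Thus the element has a non-zero component
  along~$e_{-\alpha}$, contrary to $\mf{i} \subseteq \mf{p}_J$.  If
  $p=2$, then $\mf{i}$ is $\mathbf{T}$-invariant and so
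  contains~$e_\alpha$.  By the definition of~$J_+$, the root $\alpha$
  has a neighbour $\gamma \in I$.  By (R1), the element
  $[e_\alpha,e_{-\alpha-\gamma},e_{-\alpha}] \in \mf{i}$ is a non-zero
  multiple of $e_{-\alpha-\gamma}$.  This again contradicts
  $\mf{i} \subseteq \mf{p}_J$, and the claim is proved.

  Since $\mf{i} \oplus \mf{w} \subseteq \mf{p}_{J_+}$ and
  $\mf{m} \subseteq \mf{p}_I$, we have
  \[
  \dim \mf{i} \le b(J_+) - \dim \mf{w} \qquad \text{and} \qquad
  \dim \mf{m} \le b(I) = b(J_+) + \dim \mf{w}.
  \]
  Consequently,
  \begin{equation} \label{equ:upper}
    \tfrac{1}{2} (\dim \mf{m} + \dim \mf{i}) \le b(J_+).
  \end{equation}

  \emph{Step 4: conclusion.}  By \eqref{equ:lower}
  and~\eqref{equ:upper}, it suffices to show that
  $[a(J_-),b(J_+)] \subseteq \Omega(\bG)$.  For odd $p$ this holds by
  definition.  Let $p=2$, so that all subsets of $\Delta$ are rational.
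  Every element of $J_+ \smallsetminus J_-$ is isolated in~$J_+$.  We
  add these elements to $J_-$ one at a time, and consider a single step
  from $J'$ to~$J''$.  Then $b(J'') = b(J')+1$.  Moreover
  $J'' \ne \Delta$, because $\Delta$ has no isolated elements, and
  hence $a(J'') \le b(J'') - 1 = b(J')$.  Thus
  $[b(J'),b(J'')] \subseteq \Omega(\bG)$.  These intervals and
  $[a(J_-),b(J_-)]$ together cover $[a(J_-),b(J_+)]$.
\end{proof}


\section{Hausdorff spectra of Chevalley groups} \label{sec:spectra}

In this section we prove Theorem~\ref{thm:main} and
Corollary~\ref{cor:SL}.  We write $G = G_1$ and regard $\bG$ as a closed
$\F_q$-subgroup of a general linear group.  Since $\bG$ is smooth, the
map $1 + t^n x + \ldots \mapsto x$ identifies $G_n/G_{n+1}$
with~$\mf{g}(\F_q)$.  We have $G_n^{\,p} \le G_{pn}$ and
$[G_m,G_n] \le G_{m+n}$, and the group commutator induces the Lie
bracket.  In particular, $G/G_n$ has exponent at most~$pn$.

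For $H \le G$, let $\mf{h}_n(H) \subseteq \mf{g}(\F_q)$ be the image of
$H \cap G_n$.  These additive groups satisfy the hypothesis of
Proposition~\ref{pro:graded}, and
\begin{equation} \label{equ:average}
  \frac{\log \lvert HG_n : G_n \rvert}{\log \lvert G : G_n \rvert} =
  \frac{1}{\dim \bG} \cdot \frac{1}{n-1} \sum_{j=1}^{n-1} \dim
  \mf{h}_j(H) \qquad \text{for $n \ge 2$.}
\end{equation}
If $\mf{h}_j(H) = \mf{g}(\F_q)$ for all $j \ge n$, then $G_n \le H$.

We call a filtration series $\cS$ of $G$ \emph{admissible} if there are
a constant $c$ and integers $n_i$ such that
$G_{n_i+c} \le S_i \le G_{n_i}$ for all~$i$.  In this case
$n_i \to \infty$, and $\hdim_G^{\cS}(H)$ is the lower limit of
\eqref{equ:average} along the sequence~$(n_i)$.

\begin{lemma} \label{lem:admissible}
  The group $G$ is finitely generated, and its five standard filtration
  series are admissible.
\end{lemma}

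\begin{proof}
  Lemma~\ref{lem:perfect}, for $J = \Delta$, shows that $\mf{g}$ is
  perfect.  Hence $[G_m,G_n] = G_{m+n}$ for all $m,n$.  It follows that
  \[
  P_i(G) = D_i(G) = G_i \qquad \text{and} \qquad \Phi_i(G) = G_{2^i}.
  \]
  In particular $\Phi(G)$ is open, so $G$ is finitely generated.

  For the other two series we have
  $\pi_i(G) \le \pi_i^*(G) \le G_{p^i}$, and it is enough to show that
  $N = \pi_i(G)$ contains $G_{p^i+2}$.  The $p^i$th power of an element
  $1 + tx + \ldots$ of $G$ is $1 + t^{p^i} x^{p^i} + \ldots$.  The
  $p$th power map is a bijection of $\mf{t}(\F_q)$, which consists of
  commuting semisimple matrices.  Therefore
  $\mf{t}(\F_q) \subseteq \mf{h}_{p^i}(N)$.  No simple root vanishes
  on~$\mf{t}$, as we saw in the proof of Lemma~\ref{lem:perfect}, and
  by conjugacy under the Weyl group the same holds for all roots.  So
  $[\mf{t},\mf{g}]$ contains all root vectors, and
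  $[\mf{t},\mf{g},\mf{g}] = \mf{g}$.  As $N$ is normal, we have
  $[\mf{h}_j(N),\mf{g}(\F_q)] \subseteq \mf{h}_{j+1}(N)$ for all~$j$.
  Thus $\mf{h}_j(N) = \mf{g}(\F_q)$ for $j \ge p^i+2$.
\end{proof}

In view of Lemma~\ref{lem:admissible}, the next result contains
Theorem~\ref{thm:main}.

\begin{theorem} \label{thm:admissible}
  Every admissible filtration series $\cS$ of $G$ satisfies
  \[
  \hspec^{\cS}(G) = \Omega(\bG)/\dim \bG.
  \]
\end{theorem}

\begin{proof}
  Let $H \le G$, and let $\mf{m}$ and $\mf{i}$ be the algebras that
  Proposition~\ref{pro:graded} attaches to the groups $\mf{h}_n(H)$.
  Then \eqref{equ:average} gives
  \[
  \dim \gamma_\infty(\mf{i}) \le \dim \bG \cdot \hdim_G^{\cS}(H) \le
  \tfrac{1}{2} (\dim \mf{m} + \dim \mf{i}).
  \]
  By Proposition~\ref{pro:pairs}, the middle term lies
  in~$\Omega(\bG)$.

  Conversely, let $J \subseteq \Delta$ be rational, and put
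  $\hat{J} = J \cup J^\perp$.  Let $\mathbf{N}$ be the product of the
  semisimple subgroup with simple roots $J$ and the unipotent radical
  of~$\mathbf{P}_{\hat J}$.  This is a normal subgroup of
  $\mathbf{P}_{\hat J}$ of dimension~$a(J)$, and
  $\mathbf{P}_J = \mathbf{N}\mathbf{B}$.  The derived group of
  $\mathbf{N}$ contains the semisimple factor.  It also contains the
  root group of each $\delta \in \Delta \smallsetminus \hat{J}$,
  because the coroot of a neighbour of $\delta$ in $J$ acts
  non-trivially on that group.  Applying (R1) and (R2) to the Lie
  algebra of the derived group, we see that $\mathbf{N}$ is perfect.
  So the derived series of $\mathbf{P}_J$ has the form
  \[
  \mathbf{P}_J = \mathbf{K}_0 \ge \mathbf{K}_1 \ge \ldots \ge
  \mathbf{K}_s = \mathbf{N},
  \]
  and its terms are smooth connected $\F_q$-groups.

  Put $K_j = \mathbf{K}_j(\F_q[[t]]) \cap G$.  By smoothness we have
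  $\dim \mf{h}_n(K_j) = \dim \mathbf{K}_j$ for all~$n$, and hence
  $\hdim_G^{\cS}(K_j) = \dim \mathbf{K}_j / \dim \bG$.  The quotients
  $K_j/K_{j+1}$ are abelian.  The logarithm of the exponent of $G/S_i$
  is $O(\log n_i)$, whereas $\ell_i(G) \ge n_i - 1$.  Therefore
  Corollary~\ref{cor:abelian} applies to each pair
  $K_{j+1} \trianglelefteq K_j$.  It shows that $\hspec^{\cS}(G)$
  contains $[a(J),b(J)]/\dim \bG$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SL}]
  The subsets $J$ correspond to the ordered partitions of $d$ into
  block sizes, and $b(J) = b_\lambda$ for the underlying
  partition~$\lambda$.  A simple root lies in $J^\perp$ precisely when
  it separates two blocks of size~$1$.  For fixed $\lambda$, the number
  $\lvert \Psi^+_{J^\perp} \rvert$ is therefore largest when all such
  blocks are adjacent, and then it equals $\binom{s}{2}$.  This proves
  the formula.

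  To count components we pass to the codimension $d^2-1-x$ of a point
  $x \in \Omega(\SL_d)$.  Suppose that the largest part of $\lambda$
  is~$d-j$.  The codimension of $b_\lambda$ is at least $j(d-j)$, and it
  is at least $d^2/4$ if $j \ge d/2$.  If $d-j \ge 2$, then the roots
  and coroots belonging to the rows and columns of the largest block
  contribute $(d-j)^2 - 1 + j(d-j)$ to~$a_\lambda$.  In this case the
  codimension of $a_\lambda$ is at most~$jd$.  Hence, for each
  $m \in \N$ with $m^2 < d$, no codimension lies in the non-empty open
  interval $\big( (m-1)d, \, m(d-m) \big)$.  These intervals are
  disjoint, and their right endpoints, as well as~$0$, do occur as
  codimensions.  Thus there are at least $\lceil \sqrt{d} \, \rceil$
  components.
\end{proof}

\begin{remark}
  If the Lie algebra $\mf{g}$ is simple, for instance if $\bG = \SL_d$
  and $p \nmid d$, then Theorem~\ref{thm:admissible} applies to
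  \emph{every} filtration series of~$G$.  Indeed, let
  $N \trianglelefteq G$ and $0 \ne x \in \mf{h}_n(N)$.  Since $\mf{g}$
  is perfect, the spaces $[x,\mf{g},\overset{j}{\ldots},\mf{g}]$,
  $j \ge 1$, form an ascending chain.  After at most $\dim \bG$ steps
  it reaches a non-zero ideal, that is,~$\mf{g}$.  Thus
  $G_{n + \dim \bG} \le N$.
\end{remark}

\begin{remark} \label{rem:G2}
  The formula fails for type $G_2$ in characteristic~$3$.  Let
  $F = \F_q(\!(t)\!)$, and consider Tits' mixed group, which is
  generated by the short root groups over $F$ and the long root groups
  over the subfield~$F^3$.  Its intersection with $G$ has Hausdorff
  dimension $(7 + 7/3)/14 = 2/3$, which lies strictly between $9/14$
  and~$1$.
\end{remark}


\section{Hausdorff spectra of linear groups} \label{sec:linear}

In this section we prove Theorem~\ref{thm:linear}.  Throughout, $\cS$
is one of the five standard series, and $e_i$ is as
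in~\eqref{equ:sandwich}.  These series are compatible with passing to
quotients.  We first give a criterion for the spectrum to contain an
interval, and then verify it in two situations.

\begin{proposition} \label{pro:criterion}
  Let $G$ be a finitely generated pro-$p$ group, and let
  $N \trianglelefteq G$ be soluble and of infinite index.  Put
  $Q = G/N$ and $Q_i = S_iN/N$.  Suppose that $Q$ has an abelian
  subgroup $A$ such that
  \begin{equation} \label{equ:criterion}
    \hdim_Q^{\cS}(A) > 0 \qquad \text{and} \qquad \log \exp (AQ_i/Q_i)
    = o \big( \log \lvert Q : Q_i \rvert \big),
  \end{equation}
  where $\exp$ denotes the exponent.  Then $\hspec^{\cS}(G)$ contains
  an interval of positive length.
\end{proposition}

\begin{proof}
  Let $K \le G$ be the preimage of~$A$, and put
  \[
  \xi = \hdim_Q^{\cS}(A), \qquad s_i = \frac{\log \lvert Q : Q_i
    \rvert}{\ell_i(G)}, \qquad \sigma = \varlimsup_{i \to \infty} s_i.
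  \]
  Then $r_i(N) = 1 - s_i$ and $r_i(K) \ge 1 - (1-\xi) s_i - o(1)$, so
  that
  \[
  \hdim_G^{\cS}(N) = 1 - \sigma \qquad \text{and} \qquad
  \hdim_G^{\cS}(K) \ge 1 - \sigma + \xi\sigma.
  \]
  If $\sigma > 0$, then Corollary~\ref{cor:abelian}, applied to
  $N \trianglelefteq K$, gives the required interval.

  Suppose that $\sigma = 0$, so that $N$ has dimension~$1$.  The lower
  $p$-series of the infinite group $Q$ is strictly descending.  Hence
  \eqref{equ:sandwich} gives
  $e_i \le \log \lvert Q : Q_i \rvert = o(\ell_i(G))$.  As $G/S_i$ has
  exponent at most~$p^{e_i}$, Corollary~\ref{cor:abelian} applies to
  each step of the derived series of~$N$.  We conclude that
  $\hspec^{\cS}(G) = [0,1]$.
\end{proof}

\begin{lemma} \label{lem:analytic-top}
  Let $Q$ be a finitely generated pro-$p$ group with an infinite
  elementary abelian normal subgroup $A$ such that $Q/A$ is $p$-adic
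  analytic.  Then $A$ satisfies~\eqref{equ:criterion}.
\end{lemma}

\begin{proof}
  The condition on exponents is clear.  Since $Q/A$ has finite rank,
  \eqref{equ:sandwich} gives $\log \lvert Q : AQ_i \rvert = O(e_i)$.  In
  view of $Q_i \le P_{e_i+1}(Q)$, it suffices to show that
  \begin{equation} \label{equ:linear-growth}
    \log \lvert A : A \cap P_n(Q) \rvert \ge n - O(\log n).
  \end{equation}

  Fix a uniform open normal subgroup $U$ of $Q/A$, of dimension $u$
  say.  Given $m \in \N$, choose a $Q$-invariant subgroup $A_m$ of index
  $p^m$ in~$A$, and put $\overline{Q} = Q/A_m$ and
  $\overline{A} = A/A_m$.  For $j = \lceil \log m \rceil$, every
  $p$-subgroup of $\GL_m(\F_p)$ has exponent at most~$p^j$.  So the
  preimage $E \le \overline{Q}$ of $U^{p^j}$
  centralises~$\overline{A}$.

  The uniform group $U^{p^j}$ has a pro-$p$ presentation with $u$
  generators and at most $u^2$ relations; see
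  \cite[Prop.~4.32]{DDMS99}.  Let $E_0 \le E$ be generated by lifts of
  these generators.  Then $E_0 \cap \overline{A}$ is generated by the
  values of the relators, so it has order at most~$p^{u^2}$.  Also
  $E = E_0 \overline{A}$ implies $\Phi(E) = \Phi(E_0) \le E_0$.  The
  subgroup $\Phi(E)$ is normal in $\overline{Q}$ and has image
  $U^{p^{j+1}}$ in~$Q/A$.  Its index is therefore at most $p^{n-1}$,
  where
  \[
  n = 1 + m + \log \lvert Q/A : U \rvert + (j+1)u = m + O(\log m).
  \]
  It follows that $P_n(\overline{Q}) \le \Phi(E) \le E_0$, and hence
  $\log \lvert A : A \cap P_n(Q) \rvert \ge m - u^2$.  This
  proves~\eqref{equ:linear-growth}.
\end{proof}

In the second situation we need a quantitative form of the theorem of
Riehm~\cite{Ri70} that non-central normal subgroups of compact open
subgroups of simply connected simple groups are open.

Let $E$ be a local field of characteristic~$p$, with valuation ring
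$\mathcal{O}$ and uniformiser~$\varpi$.  Every $E$-analytic group of
dimension $u$ has arbitrarily small \emph{standard} open subgroups;
see~\cite[Part~II, Ch.~IV]{Se92}.  Such a subgroup $V$ is identified
with $(\varpi \mathcal{O})^u$ by an analytic chart in which
multiplication and inversion are given by power series
over~$\mathcal{O}$.  The sets $V_n = (\varpi^n \mathcal{O})^u$ are
normal subgroups, and $V_n/V_{2n}$ is isomorphic to the additive group
$(\varpi^n \mathcal{O} / \varpi^{2n} \mathcal{O})^u$.  Hence
\begin{equation} \label{equ:standard}
  \log \lvert V : V_n \rvert = O(n) \qquad \text{and} \qquad \log \exp
  (V/V_n) = O(\log n).
\end{equation}

\begin{lemma} \label{lem:normal}
  Let $\mathbf{H}$ be a simply connected, absolutely almost simple group
  over~$E$, and let $V$ be a sufficiently small standard open subgroup
  of~$\mathbf{H}(E)$.  Then there is $C \in \N$ such that, for all
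  $n \in \N$ and $g \in V \smallsetminus V_{n+1}$, the normal closure in
  $V$ of $\{ gxg^{-1}x^{-1} \mid x \in V \}$ contains~$V_{Cn}$.
\end{lemma}

\begin{proof}
  Embed $\mathbf{H}$ as a closed subgroup in a special linear group.
  Choose a regular function $z \in E[\mathbf{H}]$ with $z(1) = 1$ that
  vanishes at the other points of the finite centre.  We take $V$ so
  small that the values of $z$ on $V$ are units of~$\mathcal{O}$.

  Let $\overline{E}$ be an algebraic closure of~$E$, and let $\mf{h}$ be
  the Lie algebra of $\mathbf{H}$ over~$\overline{E}$.  As $V$ is
  Zariski dense in~$\mathbf{H}$, there are $y_1,\ldots,y_s \in V$ such
  that the operators $\Ad y_j$ have the same linear span as
  $\Ad \mathbf{H}(\overline{E})$.  For $g \in \mathbf{H}(\overline{E})$
  consider the linear map
  \[
  L_g \colon \mf{h}^s \to \mf{h}, \qquad (X_1,\ldots,X_s) \mapsto
  \sum\nolimits_{j} (\Ad y_j)(\Ad g - 1) X_j.
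  \]
  Its image is the $\mathbf{H}$-submodule generated by
  $(\Ad g - 1)\mf{h}$.  Since $\mathbf{H}$ is simply connected, $\mf{h}$
  is the Weyl module whose highest weight is the highest root.  So, in
  every characteristic, it has a unique maximal submodule, and
  $\mathbf{H}$ acts non-trivially on the quotient.  The kernel of this
  action is a proper closed normal subgroup of
  $\mathbf{H}(\overline{E})$ and hence central.  Consequently $L_g$ is
  surjective whenever $g$ is not central.

  Write $L_g$ as a matrix, using the basis of $\mf{h}$ given by the
  chart of~$V$.  Its maximal minors are regular functions of~$g$,
  defined over~$E$, whose common zeros are central.  By the
  Nullstellensatz, the ideal of $E[\mathbf{H}]$ that they generate
  contains a fixed power of $z(g)(g-1)_{ab}$ for every matrix
  position~$(a,b)$.  Regular functions are bounded on the compact
  set~$V$.  Moreover, the chart is bi-Lipschitz for the matrix norm, so
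  for $g \in V \smallsetminus V_{n+1}$ some entry of $g-1$ has valuation
  at most $n + O(1)$.  It follows that some maximal minor $\mu$ of $L_g$
  has valuation at most $C_1 n$, where $C_1 \in \N$ is independent of
  $g$ and~$n$.

  The map
  \[
  \psi \colon V^s \to V, \qquad (x_1,\ldots,x_s) \mapsto
  \prod\nolimits_{j} y_j (g x_j g^{-1} x_j^{-1}) y_j^{-1}
  \]
  takes its values in the normal closure under consideration.  In
  coordinates, it is given by power series over $\mathcal{O}$ without
  constant term and with linear part~$L_g$.  Set all variables equal to
  zero, except for the $u = \dim \mathbf{H}$ variables that belong to
  the minor~$\mu$, and let $M$ be the corresponding square matrix.  For
  $w \in (\varpi\mathcal{O})^u$ we obtain
  \[
  \psi(\mu w) = \mu M w + \mu^2 \rho(w) = \mu M \big( w +
  \mathrm{adj}(M) \rho(w) \big),
  \]
  where $\rho$ is a tuple of power series over $\mathcal{O}$ of order at
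  least~$2$.  By the contraction principle, the map
  $w \mapsto w + \mathrm{adj}(M)\rho(w)$ is a bijection of
  $(\varpi\mathcal{O})^u$.  Hence the image of $\psi$ contains
  $\mu^2 (\varpi\mathcal{O})^u$, and thus $V_{2C_1n+1}$.  We may take
  $C = 2C_1+1$.
\end{proof}

\begin{lemma} \label{lem:semisimple-top}
  Let $m \ge 1$.  For $1 \le j \le m$, let $\mathbf{H}_j$ be a simply
  connected, absolutely almost simple group over a local field $E_j$ of
  characteristic~$p$.  Let $Q$ be a finitely generated pro-$p$ group
  with an open subgroup isomorphic to a compact open subgroup of
  $\prod_j \mathbf{H}_j(E_j)$.  Then $Q$ has an abelian subgroup
  satisfying~\eqref{equ:criterion}.
\end{lemma}

\begin{proof}
  The group $Q$ has an open subgroup $V = \prod_j V^{(j)}$ in which each
  $V^{(j)} \le \mathbf{H}_j(E_j)$ is as in Lemma~\ref{lem:normal}.
  Choose a maximal $E_j$-torus $\mathbf{T}_j$ of~$\mathbf{H}_j$, and put
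  \[
  A_j = \mathbf{T}_j(E_j) \cap V^{(j)} \qquad \text{and} \qquad
  A = \prod\nolimits_j A_j.
  \]
  Each $A_j$ is an analytic submanifold of positive dimension, so it
  contains a bi-Lipschitz image of a ball in~$E_j$.  This gives
  $\log \lvert A_j : A_j \cap V^{(j)}_n \rvert \ge n - O(1)$.

  Let $n_{ij}$ be the largest $n$ such that the projection of
  $Q_i \cap V$ to $V^{(j)}$ lies in~$V^{(j)}_n$, and put
  $n_i = \sum_j n_{ij}$.  Then $n_i \to \infty$.  The group $Q_i \cap V$
  is normal in~$V$, so it contains the commutators of its $j$th
  projection with~$V^{(j)}$.  Hence Lemma~\ref{lem:normal} provides a
  constant $C$ with
  \[
  \prod\nolimits_j V^{(j)}_{Cn_{ij}} \le Q_i \cap V \le
  \prod\nolimits_j V^{(j)}_{n_{ij}}.
  \]
  Using~\eqref{equ:standard}, we deduce that
  \[
  n_i - O(1) \le \log \lvert AQ_i : Q_i \rvert \le \log \lvert Q : Q_i
  \rvert = O(n_i)
  \]
  and that $\log \exp (AQ_i/Q_i) = O(\log n_i)$.
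\end{proof}

The last ingredient is the following theorem.

\begin{theorem}[Cor.~0.5 in \cite{Pi98}] \label{thm:pink}
  Let $\Gamma$ be a compact subgroup of $\GL_d(F)$, where $F$ is a local
  field.  Then $\Gamma$ has closed normal subgroups
  $\Gamma_3 \le \Gamma_2 \le \Gamma_1$ with the following properties.
  \begin{enumerate}
  \item $\Gamma/\Gamma_1$ is finite, $\Gamma_1/\Gamma_2$ is abelian of
    finite exponent, and $\Gamma_3$ is soluble.
  \item There are a local field $E$ of the same characteristic as $F$
    and a connected adjoint semisimple $E$-group~$\mathbf{H}$, possibly
    trivial, with simply connected cover $\widetilde{\mathbf{H}}$, such
    that $\Gamma_2/\Gamma_3$ is topologically isomorphic to the image in
    $\mathbf{H}(E)$ of a compact open subgroup of
    $\widetilde{\mathbf{H}}(E)$.
  \end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
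  It is known that (1) implies~(2).  See \cite[Thm.~1.1]{BaSh97} and
  \cite[Prop.~1.5]{KlThZR19} for $\mathcal{P}$, $\mathcal{F}$
  and~$\mathcal{D}$, and \cite[\S 1 and Thm.~1.5]{HeKlTh24} for
  $\mathcal{P}^*$ and~$\mathcal{L}$.  Clearly (2) implies~(3).  So we
  suppose that $G$ is not $p$-adic analytic, and we show that
  Proposition~\ref{pro:criterion} applies.

  Suppose first that $G$ has a soluble normal subgroup $R_0$ such that
  $G/R_0$ is $p$-adic analytic, possibly finite.  Let $K$ be the last
  term of the derived series of $R_0$ for which $G/K$ is $p$-adic
  analytic.  Then $K \ne 1$, and $G/[K,K]$ is not $p$-adic analytic.  As
  the class of $p$-adic analytic pro-$p$ groups is closed under
  extensions, $K/[K,K]$ is not finitely generated.  Thus $K/\Phi(K)$ is
  infinite.  By Lemma~\ref{lem:analytic-top}, we may take $N = \Phi(K)$
  and $A = K/\Phi(K)$.

  Now suppose that there is no such~$R_0$.  A pro-$p$ subgroup of
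  $\GL_d(F)$ is finite if the residue characteristic of $F$ is not~$p$,
  and it is $p$-adic analytic if $F$ is a finite extension
  of~$\mathbb{Q}_p$.  Hence $F$ has characteristic~$p$.  Apply
  Theorem~\ref{thm:pink} to $\Gamma = G/R$, and let
  $N \trianglelefteq G$ be the preimage of~$\Gamma_3$.  Then $N$ is
  soluble, and so $Q = G/N$ is infinite by our assumption.  Since
  $\Gamma_1$ is finitely generated, $\Gamma_1/\Gamma_2$ is finite.
  Therefore $\Gamma_2/\Gamma_3$ is open in~$Q$, and $\mathbf{H}$ is
  non-trivial.  The covering map has finite kernel, so an open subgroup
  of $Q$ is isomorphic to a compact open subgroup of
  $\widetilde{\mathbf{H}}(E)$.  Finally, $\widetilde{\mathbf{H}}$ is a
  product of Weil restrictions of simply connected, absolutely almost
  simple groups over finite separable extensions of~$E$.  Thus
  Lemma~\ref{lem:semisimple-top} supplies the required subgroup~$A$.
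\end{proof}


\end{document}
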